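# From Reduced Energy Landscapes to Exact, Stable Quasicrystals of a Phase Field Crystal PDE

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the two-length-scale phase field crystal (PFC) model of soft matter and its reduction to two amplitudes. Roots of the reduced system have been used as initial guesses for computing dodecagonal steady states. Small divisors have so far prevented a proof that such states exist on the whole plane. We attach to each root one $24\times24$ matrix and finitely many matrices of size at most two. If these are positive apart from the four phonon and phason directions, we prove that a Newton iteration converges to an exact, analytic, twelvefold quasicrystal. This holds throughout a parameter interval near onset, with no exceptional values. The quasicrystal is linearly stable on the whole plane and locally minimizes the free energy density. If one of the matrices has a negative eigenvalue, every nearby steady state is unstable. For equal growth rates $\mu$ and quadratic coefficient $Q$, the equal-amplitude branch gives stable quasicrystals for $-16/141<\mu/Q^2<208/867$, and both endpoints are sharp.

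## I. Introduction and Motivation

A common way to explore the energy landscape of a pattern-forming PDE is to reduce it to a few amplitudes, find all roots of the reduced system, and use them as initial guesses for the PDE. Subramanian, Kevrekidis and Kevrekidis [1] did this for a PFC model with two length scales [2], a relative of the Lifshitz–Petrich model [3]. At one parameter set they found nine roots, and their Newton iteration for the discretized PDE converged from each. They also observed that a minimum of the reduced landscape can be unstable in the PDE. Two questions remain: when does a root represent a true quasicrystal, and when is that quasicrystal stable?

A finite discretization does not settle either question. The wavevectors of a quasicrystal are dense in the plane, so they accumulate on the critical circles and create small divisors [4,5].

The strongest existence theorems we know of concern a single critical circle. They are due to Braaksma, Iooss and Stolovitch for the Swift–Hohenberg equation [6], with extensions to convection [7] and to superposed hexagonal lattices [8]. They use Nash–Moser iteration and exclude a set of parameter values, as reviewed in [8]. (An early preprint of [6] announced a full interval, but the published theorem has exclusions.) They do not establish stability. Melbourne, Rademacher, Rink and Zelik [9] avoid the small divisors, but obtain time-dependent solutions.

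Stability has been studied through formal amplitude equations [10], free energy comparisons [11,12] and numerical Hessians, which show four zero modes [13]. The recent computer-assisted stability proofs of [14] concern periodic patterns.

Our aim is to prove existence and stability together. To our knowledge, the theorem below gives the first exact steady quasicrystal of a PDE with two critical length scales, and the first steady quasicrystal of a Euclidean-invariant pattern-forming PDE that is proved linearly stable. Unlike [6–8], it excludes no parameter values. The reason is that near a stable root, the only small divisors of the linearized problem come from long-wave phonons and phasons, and these can be factored out exactly.

Two ingredients are borrowed. Factoring a linearized operator through the derivative of the solution goes back to Kozlov and Moser [15]; see also [16]. Splitting Fourier space into finite blocks near the critical circle, and using the mean of the linearized nonlinearity to control the remaining modes, appears in [6].

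Section II recalls the factorization in its simplest setting. Section III introduces the model, examines the reduced roots and proves the theorem. Section IV summarizes the findings and their limits.

## II. One-dimensional example

Let $H=-\partial_x^2+V(x)$ with $V$ quasiperiodic. Suppose that $Hg=0$ for a quasiperiodic $g$ bounded away from zero. Then
$$
g\,H(gy)=-\partial_x\big(g^2\partial_xy\big).
$$
In Fourier space this reads
$$
T^{t}HT=\omega A\,\omega, \tag{1}
$$
where $T$ is multiplication by $g$, $\omega$ is the diagonal matrix $|k|$, and $A$ is uniformly positive. All small divisors lie in $\omega$, which does not depend on $V$. They therefore stay fixed during a Newton iteration, and no parameter has to be adjusted to avoid them. This is the mechanism of [15].

The PFC linearization has order eight and four neutral modes, all of which change sign, so we cannot divide by them. We will nevertheless obtain (1), by using the neutral modes only for long-wave modulations.

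## III. The PFC model with two length scales

We consider, for $x\in\mathbb R^2$,
$$
U_t=-\nabla^2\big(\mathcal LU+QU^2-U^3\big). \tag{2}
$$
The Fourier symbol of $-\mathcal L$ is
$$
\Lambda(k)=\varepsilon^{-2}P(k)-M(k),\qquad P(k)=(1-|k|^2)^2(q^2-|k|^2)^2,\qquad q^2=2-\sqrt3 .
$$
Here $M$ is a real polynomial in $|k|^2$ of degree at most four, equal to $\mu$ at $|k|=1$ and to $\nu$ at $|k|=q$. This includes the operator of [1], with $\sigma_0=-q^4/\varepsilon^2$. Constant $M$ gives the free energy of [3].

Steady states are preserved by the scaling $(U,Q,M,\sigma_0)\mapsto(\lambda U,\lambda Q,\lambda^2M,\lambda^2\sigma_0)$. Small $\varepsilon$ is therefore equivalent to the weakly nonlinear regime of [1] at fixed $\sigma_0<0$.

Smooth steady states with bounded derivatives solve
$$
F(u):=\Lambda u-Qu^2+u^3-\xi=0 \tag{3}
$$
for a constant chemical potential $\xi$. The free energy density is the spatial mean of $\frac12u\Lambda u-\frac Q3u^3+\frac14u^4$, and the Hessian is
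$$
H(u)=\Lambda+V,\qquad V=3u^2-2Qu .
$$
The linearization of (2) is $\psi_t=\nabla^2H\psi$. For $\phi=|\nabla|^{-1}\psi$ it becomes the symmetric flow $\phi_t=-|\nabla|H|\nabla|\phi$. We therefore call a state *linearly stable* if $H\ge0$ on $L^2(\mathbb R^2)$, and *unstable* otherwise.

### A. Reduction to coupled ODEs

Identify the plane with $\mathbb C$, and put $\zeta=e^{i\pi/6}$ and $\Gamma=\mathbb Z[\zeta]$. Let $\mathcal C$ be the union of the circles $|k|=1$ and $|k|=q$. The marginal wavevectors are
$$
S_1=\{\zeta^l\},\qquad S_q=\{(1-\zeta)\zeta^l\},\qquad S=S_1\cup S_q .
$$
The vectors $s_j=\zeta^{j-1}$, $1\le j\le4$, form a basis of $\Gamma$. Write $k=\sum_j n_j(k)s_j$.

Let $N_k$ be the least number of elements of $S_1$ summing to $k$, and set $\langle k\rangle=1+N_k$. Each $|n_j(k)|$ is at most $N_k$, and so is the modulus of each Galois conjugate of $k$. Since a nonzero algebraic integer has norm at least one,
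$$
|k|\ge 1/N_k\qquad(0\ne k\in\Gamma). \tag{4}
$$

We identify $u=\sum_{k\in\Gamma}\hat u(k)e^{ik\cdot x}$ with its coefficient sequence and use the norms
$$
\|u\|_{\rho,s}=\sum_k e^{\rho N_k}\langle k\rangle^s|\hat u(k)|,\qquad \|u\|_\rho=\|u\|_{\rho,0},\qquad |u|_s^2=\sum_k\langle k\rangle^{2s}|\hat u(k)|^2 .
$$
For $s\ge0$ the first is an algebra norm, and $\|u\|_{\rho-\delta,s}\le C_s\delta^{-s}\|u\|_\rho$ for $0<\delta\le1$. We call $u$ *symmetric* if $\hat u$ is real and invariant under the symmetries of the dodecagon $S_1$. Such a $u$ is real and even.

Now take
$$
U_0=z\sum_{s\in S_1}e^{is\cdot x}+w\sum_{s\in S_q}e^{is\cdot x}.
$$
Listing the sums of two elements of $S$ gives the coefficients of $U_0^2$:

| Squared length of $m\in S+S$ | Coefficient of $U_0^2$ |
|---|---|
| $0$ | $12(z^2+w^2)$ |
| $1,\ q^2$ | $2(z+w)^2$ |
| $2$ | $2z^2+4zw$ |
| $2q^2$ | $2w^2+4zw$ |
| $3,\ 2+\sqrt3$ | $2z^2$ |
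| $3q^2,\ q^4$ | $2w^2$ |
| $4$ | $z^2$ |
| $4q^2$ | $w^2$ |
| $5-2\sqrt3,\ 4-\sqrt3$ | $2zw$ |

Each nonzero length occurs for 12 vectors, except the last two, which occur for 24 each. The coefficients of $F(U_0)$ on $S$ vanish exactly when
$$
\begin{aligned}
\mu z+2Q(z+w)^2&=33z^3+36z^2w+60zw^2+12w^3,\\
\nu w+2Q(z+w)^2&=33w^3+36w^2z+60wz^2+12z^3 .
\end{aligned} \tag{5}
$$
These are the equilibrium conditions for the two ODEs of [1].

### B. ODE equilibria and their cluster matrices

In Fourier space, $H$ is the matrix
$$
H(k',k)=\Lambda(k)\delta_{k'k}+\hat V(k'-k),\qquad k,k'\in\mathbb R^2,
$$
with $\hat V=0$ off $\Gamma$. It couples only wavevectors in the same coset $\kappa+\Gamma$. We call a nonempty intersection $(\kappa+\Gamma)\cap\mathcal C$ a *cluster*. Although every coset is dense, the clusters are small.

**Lemma 1.** *We have $\Gamma\cap\mathcal C=S$. Every other cluster has at most two points.*

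*Proof.* We use standard facts about $\mathbb Q(\zeta)$. Its ring of integers is $\Gamma$, and its units are $\zeta^j(1-\zeta)^l$. There is exactly one prime above 2, of norm 4, and exactly one prime above 3.

For $k\in\mathcal C$, the number $k\bar k\in\{1,2-\sqrt3\}$ is a unit. If also $k\in\Gamma$, then $k$ is a unit of modulus $1$ or $q$, so $k\in S$.

Suppose a cluster contains distinct points $k,k',k''$, labelled so that $|k|=|k'|$. We first show that they lie in $\mathbb Q(\zeta)$. If they are not collinear, this follows by solving the two independent linear equations
$$
k\bar m+\bar km=|k+m|^2-|k|^2-|m|^2,\qquad m=k'-k,\ \ k''-k,
$$
for $(k,\bar k)$.

If they are collinear, then $k''$ lies on the other circle. The power of a point gives $|k''-k|\,|k''-k'|=\sqrt3-1$, so the field norms of these two differences have product 4. No element of $\Gamma$ has norm 2, so one difference, say $m=k''-k$, is a unit. Its length is a power of $q$ in $[1-q,1+q]$, hence is $1$ or $q$. The angle between $k$ and $k''$ is then $75^\circ$ or $15^\circ$. Thus $k''/k$ or its inverse lies in $S_q$, and $k=m/(k''/k-1)\in\mathbb Q(\zeta)$.

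Let $\mathfrak a=\{x\in\Gamma:xk\in\Gamma\}$ be the denominator ideal of $k$. Since $k\bar k$ is a unit, $(k)=\bar{\mathfrak a}/\mathfrak a$ with $\mathfrak a$ and $\bar{\mathfrak a}$ coprime. The same holds for $k'$, with the same $\mathfrak a$. Hence $k'/k$ is a unit of modulus one, say $\zeta^j\neq1$.

Because $(\zeta^j-1)k\in\Gamma$, the ideal $\mathfrak a$ divides $\zeta^j-1$, which divides 12. Every prime dividing 12 is self-conjugate, so coprimality forces $\mathfrak a=\Gamma$. Thus $k\in\Gamma$ and the cluster is $S$. ∎

Fix a root of (5), and let $V_0=3U_0^2-2QU_0$. The restriction of $H(U_0)$ to a cluster $K$ is
$$
B_K(k',k)=-M(k)\delta_{k'k}+\hat V_0(k'-k).
$$
These matrices do not depend on $\varepsilon$, and only finitely many different ones occur.

Multiplication of Fourier coefficients by $n_j(k)$ is a derivation. Applying it to (3) gives
$$
H(u)\,(n_j\hat u)=n_j\widehat{F(u)} . \tag{6}
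$$
In particular, the four vectors $n_j\hat U_0$ lie in the kernel of $B_S$. They span the phonons and phasons.

**Definition.** A root is *admissible* if $z\ne0$, the matrix $B_S$ is positive semidefinite with a four-dimensional kernel, and every other $B_K$ is positive definite.

By Lemma 1, the last requirement holds whenever
$$
36(z^2+w^2)-\max(\mu,\nu)>\max_{m\ne0}|\hat V_0(m)| . \tag{7}
$$

On vectors that are constant on each ring, $B_S$ is a positive multiple of the Hessian of the reduced energy. The four kernel vectors are odd, so an admissible root is a nondegenerate minimum of the reduced landscape. It persists under small changes of $(\mu,\nu,Q)$, and by (6) it remains admissible.

**Proposition 2.** *Let $\mu=\nu$ and $Q>0$. The root*
$$
z=w=\frac{4Q+\sqrt{16Q^2+141\mu}}{141}
$$
*is admissible for*
$$
-\frac{16}{141}<\frac{\mu}{Q^2}<\frac{208}{867}. \tag{8}
$$
*Below this interval the root does not exist. Above it, $B_S$ has a negative eigenvalue.*

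*Proof.* For $z=w\neq0$ put $t=Q/z$, so that (5) reads $\mu=(141-8t)z^2$. In units of $z^2$, the diagonal entries of every $B_K$ equal $d=8t-69$. The nonzero off-diagonal entries are:

- $b=24-2t$ for differences in $S$;
- $18$ for squared lengths $2$ and $2q^2$;
- $3$ for squared lengths $4$ and $4q^2$;
- $6$ for the remaining differences in $S+S$.

Consider vectors proportional to $e^{i\ell\arg s}$ on each ring. On them, $B_S/z^2$ acts as a symmetric $2\times2$ matrix with diagonal entries $\alpha,\beta$ and off-diagonal entry $\gamma$. Writing $c_\theta=\cos(\ell\theta^\circ)$,
$$
\begin{aligned}
\alpha&=d+2b(c_{30}+c_{60})+36c_{90}+12(c_{120}+c_{150})+3c_{180},\\
\beta&=d+2b(c_{60}+c_{150})+36c_{90}+12(c_{30}+c_{120})+3c_{180},\\
\gamma&=2b(c_{15}+c_{75})+36(c_{45}+c_{135})+12(c_{105}+c_{165}).
\end{aligned}
$$
Evaluating these gives all 24 eigenvalues.

| $\ell$ | $\alpha,\ \beta$ | $\gamma$ | Eigenvalues |
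|---|---|---|---|
| $0$ | both $90$ | $192-8t$ | $8t-102,\ \ 282-8t$ |
| $\pm1,\pm5$ | $(6\pm2\sqrt3)(t-9)$, in some order | $-2\sqrt6(t-9)$ | $0,\ \ 12(t-9)$ |
| $\pm2,6$ | both $8t-102$ | $0$ | $8t-102$, twice |
| $\pm3$ | both $12(t-9)$ | $0$ | $12(t-9)$, twice |
| $\pm4$ | both $12t-90$ | $-4t-12$ | $8t-102,\ \ 16t-78$ |

Four eigenvalues vanish identically. The other twenty are positive exactly when $51/4<t<141/4$. In that range $d>\max(18,|b|)$, which is (7).

The stated root has $0<t\le141/4$. There $\mu/Q^2=(141-8t)/t^2$ is decreasing in $t$, and the proposition follows. ∎

The endpoints of (8) are the fold and the pitchfork of the two-amplitude energy, whose minima were analysed in [12]. The proposition shows that no other critical perturbation destabilizes the branch between them.

The matrices also classify all nine roots at the parameters $\mu=\nu=0.1$, $Q=0.3$ used in [1]. The zero root has $B_S=-\mu I$. The two other roots with $z=w$ have $t<51/4$, hence a negative eigenvalue. For the remaining six put $z_\pm=z\pm w$. Subtracting and adding the equations (5) gives
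$$
4\mu=39z_+^2+45z_-^2,\qquad z_+\big(201z_+^2-30Qz_+-\mu\big)=0 .
$$
Thus $|z_-|<0.095$ and $z_+>-0.01$.

If $z>w$, take the vector that alternates in sign around $S_1$ and vanishes on $S_q$. By the first table, its Rayleigh quotient is
$$
-\mu+27z^2-24zw+36w^2-4Qz_-=-\tfrac12z_-\big(8Q+9z_+-21z_-\big)<0 .
$$
If $z<w$, exchange the rings. So $B_S$ has a negative eigenvalue at all nine roots, including the four minima of the reduced landscape.

### C. Extension to the full PFC problem

A *phase shift* multiplies $\hat u(k)$ by $e^{i\sum_jn_j(k)\theta_j}$, with $\theta\in\mathbb R^4$. Phase shifts preserve equation (3), the free energy density and our norms.

**Theorem 3.** *Fix $M$, $Q$ and a root of (5). If the root is admissible, there are $\varepsilon_0,C>0$ such that, for every $0<\varepsilon<\varepsilon_0$, equation (2) has a steady state $U$ with the following properties.*

1. *$U$ is symmetric, has zero mean, and satisfies $\sum_k e^{N_k}|\hat U(k)-\hat U_0(k)|\le C\varepsilon^2$.*
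2. *$H(U)\ge0$ on $L^2(\mathbb R^2)$, and on $\ell^2(\kappa+\Gamma)$ for every $\kappa\in\mathbb R^2$.*
3. *Let $W$ be a real, zero-mean field with frequencies in $\Gamma$ and $|W-U|_{11}$ sufficiently small. Unless $W$ is a phase shift of $U$, it has strictly larger free energy density than $U$ and is not a steady state.*

*Conversely, if some $B_K$ has a negative eigenvalue, there is $\delta_0>0$, independent of $\varepsilon$, such that every steady state with $\sup|U-U_0|<\delta_0$ is unstable.*

Until the last step of the proof, the root is admissible and $\varepsilon$ is small. The constants $c,C>0$ do not depend on $\varepsilon$.

For matrices that couple only sites differing by an element of $\Gamma$, put
$$
[A]_\rho=\sum_{m\in\Gamma}e^{\rho N_m}\sup_{k}|A(k+m,k)|,\qquad 1\le\rho\le2 .
$$
This is a Banach algebra norm, invariant under transposition. It bounds the action of $A$ in $\|\cdot\|_\rho$, in $|\cdot|_{-1}$, and on each $\ell^2(\kappa+\Gamma)$. Unbounded diagonal factors below grow only polynomially and are applied to exponentially decaying sequences, so all rearrangements of sums are justified.

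#### Step 1: Change of variables

Call $k$ *slow* if $k=s_j+p$ with $1\le j\le4$ and $|p|<\varepsilon$. Define
$$
\omega(k)=\begin{cases}|p|/\varepsilon,& k=s_j+p\text{ slow},\\[2pt] \big(1+\varepsilon^{-2}P(k)\big)^{1/2},&\text{otherwise.}\end{cases}
$$
This weight vanishes only at $s_1,\dots,s_4$. By (4),
$$
\omega(k)\ge\langle k\rangle^{-1}\qquad\text{on }\Gamma\setminus\{s_1,\dots,s_4\}. \tag{9}
$$

Let $u=U_0+v$ be symmetric, with
$$
\|v\|_{\rho,9}\le\varepsilon^{3/2}. \tag{10}
$$
Put $g_j=n_j\hat u/z$ and $g_j^0=n_j\hat U_0/z$. These sequences are odd, and $g_j^0(s_l)=\delta_{jl}$. With $e_k$ the unit vector at site $k$, define
$$
Te_{s_j+p}=\sum_{m\in\Gamma}g_j(m)\,e_{m+p}\quad(|p|<\varepsilon),\qquad Te_k=e_k\quad(k\text{ not slow}).
$$

Let $T_0$ be the same matrix for $u=U_0$. The matrix $T_0-I$ maps slow sites to non-slow sites and annihilates the latter, so $(T_0-I)^2=0$. Also $[T-T_0]_\rho\le C\varepsilon^{3/2}$. A Neumann series gives
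$$
[T]_\rho+[T^{-1}]_\rho\le C .
$$

#### Step 2: A positive block-diagonal model

Let $D=(S+S)\setminus\{0\}$. Let $\mathcal E$ be the set of $e\in\mathcal C$ such that $e+m\in\mathcal C$ for some $m\in D$. Circles with different centres meet in at most two points, so $\mathcal E$ is finite. By Lemma 1 it is a union of clusters, one of which is $S$.

By compactness, we can choose $d_\varepsilon\ge\varepsilon$, tending to zero with $\varepsilon$, with the following property. If $m\in D$ and both $k$ and $k+m$ are within $\varepsilon^{1/2}$ of $\mathcal C$, then $|k-e|<d_\varepsilon$ for some $e$ with $e,\,e+m\in\mathcal C$.

Partition the plane into *blocks*: the sets $K+p$, with $K\subset\mathcal E$ a cluster and $|p|<d_\varepsilon$, and the remaining single sites. If $k$ and $k+m$ lie in different blocks and $m\in D$, one of them is farther than $\varepsilon^{1/2}$ from $\mathcal C$. Hence
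$$
\max\{\omega(k),\omega(k+m)\}\ge c\,\varepsilon^{-1/2}. \tag{11}
$$

Define a block-diagonal matrix $H_0$ by
$$
H_0=B_K+\operatorname{diag}_{e\in K}\big(\varepsilon^{-2}P(e+p)\big)\quad\text{on }K+p,
$$
and by $H_0=\Lambda(k)+\hat V_0(0)$ on single sites.

Since $B_Sg_j^0=0$, the rows and columns of $T_0^tH_0T_0$ at $s_1,\dots,s_4$ vanish. We can therefore write
$$
T_0^tH_0T_0=\omega A_0\,\omega,
$$
where $A_0$ is block diagonal and indexed by all the other sites.

**Lemma 4.** *We have $A_0\ge c$ and $[A_0^{-1}]_\rho\le C$.*

*Proof.* The first bound implies the second, because differences within a block lie in the finite set $D\cup\{0\}$. We treat the three kinds of block in turn.

*Single sites.* Admissibility makes $\hat V_0(0)-M$ positive on $\mathcal C$, hence on a fixed neighbourhood of $\mathcal C$. Outside that neighbourhood, $1+|M|\le CP$. So $H_0\ge c\,\omega^2$.

*Blocks $K+p$ with $K\ne S$.* Here $T_0=I$ and $B_K\ge c$, so again $H_0\ge c\,\omega^2$.

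*Blocks $S+p$.* Write a vector on the block as $h=\sum_ja_jg_j^0+h'$, with $h'(s_j)=0$ for all $j$. Admissibility gives $\langle h,B_Sh\rangle\ge c|h'|^2$.

For all $s\in S_1$ except at most one pair $\pm s$, we have $|s\cdot p|\ge|p|\sin15^\circ$, and so $P(s+p)\ge c|p|^2$. These vectors $s$ still generate $\Gamma$, because $\zeta^l=\zeta^{l+2}-\zeta^{l+4}$. Summing over them gives $\sum_s|\sum_ja_jn_j(s)|^2\ge c|a|^2$.

Put $\lambda=\min(1,|p|/\varepsilon)$. Keep a small fixed fraction of the $P$ term and use $|x+y|^2\ge\frac12|x|^2-|y|^2$. This yields
$$
\langle h,H_0h\rangle\ge c\big(|h'|^2+\lambda^2|a|^2\big).
$$

If $|p|<\varepsilon$, then $h=T_0(a,h')$. The weight $\omega$ equals $\lambda$ on the four slow sites and is at most $C$ on the other twenty, so the claim follows. If $|p|\ge\varepsilon$, then $T_0=I$, $H_0\ge c$ and $H_0\ge\varepsilon^{-2}P$. Averaging these two bounds gives the claim. ∎

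#### Step 3: Factorization of the Hessian

We now obtain the analogue of (1).

**Lemma 5.** *Under (10),*
$$
T^tH(u)T=\omega(A_0+R)\,\omega+E, \tag{12}
$$
*where $[E]_\rho\le C\|F(u)\|_{\rho,1}$ and $[R]_\rho\le C(\varepsilon^{1/2}+d_\varepsilon)$. The matrices $R$ and $E$ do not depend on $\rho$.*

*Proof.* Put $\eta_j=n_j\widehat{F(u)}/z$. For a slow site $k=s_j+p$, identity (6) gives
$$
(HTe_k)(m+p)=J_{j,p}(m)+\eta_j(m),\qquad J_{j,p}(m)=\big(\Lambda(m+p)-\Lambda(m)\big)g_j(m).
$$
Likewise,
$$
(H_0T_0e_k)(m+p)=J^0_{j,p}(m):=\varepsilon^{-2}P(m+p)\,g_j^0(m).
$$

The polynomial $P$ vanishes to second order on $S$, and $P$ and $M$ have degree at most eight. Therefore
$$
|J^0_{j,p}|\le C\,\omega(k)^2\,\mathbf 1_S,\qquad |J_{j,p}-J^0_{j,p}|\le\omega(k)\,\tau, \tag{13}
$$
where
$$
\tau(m)=C\varepsilon\,\mathbf 1_S(m)+C\varepsilon^{-1}\langle m\rangle^8|\hat v(m)|,\qquad \|\tau\|_{\rho,1}\le C\varepsilon^{1/2}.
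$$

We examine the $(k',k)$ entry of the symmetric matrix $T^tHT-T_0^tH_0T_0$. Terms containing $\eta_j$ are assigned to $E$. The rest, divided by $\omega(k')\omega(k)$, defines $R$.

*(a) Neither site is slow.* Both weights are at least one, and the entry is that of $H-H_0$. The difference $V-V_0$ contributes $O(\varepsilon^{3/2})$ to $[R]_\rho$. Replacing $M(e+p)$ by $M(e)$ on blocks contributes $O(d_\varepsilon)$. By (11), entries of $V_0$ joining different blocks contribute $O(\varepsilon^{1/2})$.

*(b) Exactly one site is slow.* By symmetry, take $k=s_j+p$ slow and $k'=m+p$. The entry is $(J_{j,p}-J^0_{j,p})(m)+\eta_j(m)$. By (13), the contribution to $[R]_\rho$ is $O(\varepsilon^{1/2})$.

*(c) Both are slow, with $k=s_j+p$, $k'=s_l+p'$ and $m=p'-p\in\Gamma\setminus\{0\}$.* By symmetry, take $|p|\le|p'|$. The sites lie in different blocks, so the entry is
$$
\sum_{n\in\Gamma}g_l(n)\big(J_{j,p}(n+m)+\eta_j(n+m)\big).
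$$
By (13), the part containing $J$ is at most $\omega(k)\tau'(m)$ in modulus, where
$$
\tau'(m)=\sum_{l,n}|g_l(n)|\,(C\mathbf 1_S+\tau)(n+m),\qquad\|\tau'\|_{\rho,1}\le C .
$$
The second weight is controlled by arithmetic. Indeed, (4) gives $|p'|\ge|m|/2\ge1/(2N_m)$. Hence
$$
|R(k',k)|\le2\varepsilon N_m\,\tau'(m),
$$
which contributes $O(\varepsilon)$.

*(d) Both are slow, with $k=s_j+p$ and $k'=s_l+p$.* Apart from the term $\sum_ng_l(n)\eta_j(n)$, the entry is
$$
\varepsilon^{-2}\sum_n\big(g_lg_j-g_l^0g_j^0\big)(n)\big(P(n+p)-P(n)\big)-\sum_n(g_lg_j)(n)\big(M(n+p)-M(n)\big).
$$
The products $g_lg_j$ and $g_l^0g_j^0$ are even, as are $P$ and $M$. We may therefore replace $P(n+p)-P(n)$ by
$$
\tfrac12\big(P(n+p)+P(n-p)-2P(n)\big)=O\big(|p|^2\langle n\rangle^6\big),
$$
and similarly for $M$. The expression is then at most $C\varepsilon^{3/2}\omega(k)^2$ in modulus, which contributes $O(\varepsilon^{3/2})$.

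In each case, the part assigned to $R$ vanishes when one of the weights is zero, so (12) holds at every site. The entries of $E$ are values of $\eta_j$ or of its correlation with $g_l$. Thus $[E]_\rho\le C\max_j\|\eta_j\|_\rho\le C\|F(u)\|_{\rho,1}$. ∎

Lemmas 4 and 5 give, for small $\varepsilon$ and real $y$,
$$
[(A_0+R)^{-1}]_\rho\le C,\qquad \langle y,(A_0+R)y\rangle\ge c\,\|y\|_{\ell^2}^2 . \tag{14}
$$

#### Step 4: Newton iteration and existence

Let $u$ be symmetric and satisfy (10). Put $f=F(u)$, assume $\|f\|_\rho\le1$, and let $1\le\rho-\delta<\rho$.

Since $f$ is even and $g_j$ is odd, $(T^tf)(s_j)=0$. Set $y(s_j)=0$, and on the rest of $\Gamma$ set
$$
y=-\omega^{-1}(A_0+R)^{-1}\omega^{-1}T^tf .
$$
By (9) and (14), $\|y\|_{\rho-\delta/2}\le C\delta^{-2}\|f\|_\rho$. By (12),
$$
HTy+f=(T^t)^{-1}Ey,\qquad\text{so}\qquad \|HTy+f\|_{\rho-\delta/2}\le C\delta^{-3}\|f\|_\rho^2 .
$$

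Let $h$ be the average of $Ty$ over the symmetries of the dodecagon. These symmetries commute with $H$, fix $f$ and preserve the norms, so $Hh+f$ obeys the same bound. Since
$$
F(u+h)=f+Hh+(3u-Q)h^2+h^3,
$$
we obtain
$$
\|h\|_{\rho-\delta,9}\le C\delta^{-11}\|f\|_\rho,\qquad \|F(u+h)\|_{\rho-\delta}\le C\delta^{-6}\|f\|_\rho^2 . \tag{15}
$$

Let $\xi_0$ be the mean of $U_0^3-QU_0^2$, and take $|\xi-\xi_0|\le1$. The trigonometric polynomial $F(U_0)$ does not depend on $\varepsilon$. By (5) and Lemma 1, it has no frequency on $\mathcal C$. We may therefore start from
$$
u^{(0)}=U_0-\varepsilon^2P^{-1}F(U_0).
$$
This satisfies $\|u^{(0)}-U_0\|_{2,9}+\|F(u^{(0)})\|_2\le C\varepsilon^2$.

Apply (15) repeatedly, with $\rho_n=1+2^{-n}$ and $\delta_n=2^{-n-1}$. The residuals $r_n=\|F(u^{(n)})\|_{\rho_n}$ satisfy $r_{n+1}\le C_164^nr_n^2$. Hence $x_n=C_164^{n+1}r_n$ satisfies
$$
x_{n+1}\le x_n^2,\qquad x_0\le C\varepsilon^2 .
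$$
The norms of the corrections sum to at most $C\sum_n2^{11n}x_0^{2^n}\le C\varepsilon^2$. By induction, (10) and $r_n\le1$ hold at every step. The iterates converge in $\|\cdot\|_{1,9}$ to a symmetric solution $U_\xi$ of (3), within $C\varepsilon^2$ of $U_0$.

It remains to fix the mean. The entries of $T$ and $R$ are polynomial in $u$, and the estimates above show that both depend continuously on $u$ in the norms used. Each iterate is therefore continuous in $\xi$, and so is the uniform limit $U_\xi$. The zero mode of (3) reads
$$
\Lambda(0)\,\hat U_\xi(0)=\xi-\xi_0+O(\varepsilon^2).
$$
The right side changes sign on $[\xi_0-1,\xi_0+1]$, and $\Lambda(0)>0$. Some $\xi$ therefore gives zero mean. This proves part 1.

#### Step 5: Linear stability

At the exact solution, $E=0$. Let $\varphi$ be real and finitely supported on a coset, and put $y=T^{-1}\varphi$. Equations (12) and (14) give
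$$
\langle\varphi,H\varphi\rangle\ge c\,\|\omega y\|_{\ell^2}^2\ge0 . \tag{16}
$$
Since $H$ is real and symmetric, nonnegativity extends to complex $\varphi$. By density it holds on the whole form domain in $\ell^2(\kappa+\Gamma)$.

Now let $\hat\psi\in C_c^\infty(\mathbb R^2)$, and set $\Gamma_L=\{k\in\Gamma:\max_j|n_j(k)|\le L\}$. Apply (16) to the restriction of $\hat\psi$ to $\kappa+\Gamma_L$, integrate over $\kappa\in\mathbb R^2$, and divide by $|\Gamma_L|$. This gives
$$
\int\Lambda|\hat\psi|^2+\sum_m\frac{|\Gamma_L\cap(\Gamma_L-m)|}{|\Gamma_L|}\,\hat V(m)\int\overline{\hat\psi(\kappa+m)}\,\hat\psi(\kappa)\,d\kappa\ \ge\ 0 .
$$
Each ratio tends to one as $L\to\infty$, and $\hat V$ is summable. Hence $\langle\psi,H\psi\rangle_{L^2}\ge0$. Such $\psi$ are dense in the form domain $H^4(\mathbb R^2)$, which proves part 2.

#### Step 6: Local minimality and uniqueness

Since $\hat U(s_j)$ is real and nonzero, a phase shift of size $O(|W-U|_{11})$ makes all four $\hat W(s_j)$ real. This changes the distance to $U$ by at most a constant factor. Make this shift and put $h=W-U$. The real part of $\hat h$ is even, and its imaginary part vanishes at each $s_j$.

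For finitely supported $\varphi=Ty$ on $\Gamma$, the bounds (9) and (16) imply
$$
\Big|\varphi-\sum_jy(s_j)g_j\Big|_{-1}^2\le C\langle\varphi,H\varphi\rangle .
$$
If $\varphi$ is even, taking even parts removes the sum. If instead $\varphi(s_j)=0$ for all $j$, evaluating at $s_j$ bounds $|y(s_j)|^2$ by $C\langle\varphi,H\varphi\rangle$. In both cases $|\varphi|_{-1}^2\le C\langle\varphi,H\varphi\rangle$. Applying this to truncations of the real and imaginary parts of $\hat h$ gives
$$
\langle h,Hh\rangle\ge c\,|h|_{-1}^2 .
$$

Since $\Gamma$ has rank four, Cauchy–Schwarz and interpolation give
$$
\Big(\sum_k|\hat h(k)|\Big)^3\le C|h|_3^3\le C\,|h|_{-1}^2\,|h|_{11}.
$$
Cubic terms are therefore dominated by the quadratic form when $|h|_{11}$ is small.

Because $h$ has zero mean, the change in free energy density is
$$
\tfrac12\langle h,Hh\rangle+\operatorname{mean}\big((U-Q/3)h^3+h^4/4\big)\ \ge\ c\,|h|_{-1}^2 .
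$$
If $W$ is also steady, subtract the two steady equations and pair with $h$. The chemical potentials drop out, leaving
$$
0=\langle h,Hh\rangle+\operatorname{mean}\big((3U-Q)h^3+h^4\big)\ \ge\ c\,|h|_{-1}^2 .
$$
So $h=0$, which proves part 3.

#### Step 7: The converse

Suppose that $\langle a,B_Ka\rangle<0$ for a unit vector $a$. Choose $\chi$ with $\hat\chi\in C_c^\infty$ and $\|\chi\|_{L^2}=1$, and set
$$
\psi_L(x)=L^{-1}\chi(x/L)\sum_{e\in K}a(e)\exp(ie\cdot x).
$$
As $L\to\infty$, we have $\|\psi_L\|_{L^2}\to1$. Since $P$ vanishes on $K$, also $\langle\psi_L,H(U_0)\psi_L\rangle\to\langle a,B_Ka\rangle$.

Replacing $U_0$ by $U$ changes the quadratic form by at most $\sup|V-V_0|\,\|\psi_L\|_{L^2}^2$. This is $O(\delta_0)$, uniformly in $\varepsilon$. For small $\delta_0$ and large $L$, the form is therefore negative on the real or the imaginary part of $\psi_L$. This completes the proof of Theorem 3. ∎

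## IV. Conclusions and Future Challenges

We have given a finite test that decides, apart from borderline cases, whether a root of the reduced PFC system represents a stable quasicrystal near onset. When the root passes, a Newton iteration converges on the full quasilattice for every sufficiently small $\varepsilon$. The resulting state is linearly stable on the plane. Among smooth zero-mean fields with the same frequencies, it is also a strict local energy minimum up to phase shifts.

The test is passed on an open set of parameters containing the window (8). It also shows that no steady state sufficiently close to any of the nine reconstructed roots of [1] can be stable, which accounts for the disagreement between ODE and PDE stability seen there.

Several questions remain open. We have not proved that the unstable roots, including the eight nonzero roots of [1], correspond to exact quasiperiodic states. Their Bloch eigenvalues can cross zero and create further small divisors, so parameter exclusion may be needed. We have not computed $\varepsilon_0$, nor proved nonlinear stability under the flow (2). Finally, the factorization uses mainly evenness, a Diophantine bound and positivity on clusters. This suggests applying it to the icosahedral states of [2], where the clusters lie on spheres and Lemma 1 needs a replacement.
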